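\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\newcommand{\dil}{\mathfrak{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\tD}{\tilde{\mathcal{D}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\LARGE Conformal gravity with arbitrary torsion}
\vskip 1.5cm
{\small\bf Abstract}
\end{center}

We determine which torsion fields are compatible with invariance under conformal boosts in the four-dimensional conformal gauge theory of Kaku, Townsend and van Nieuwenhuizen. The invariance was known for vanishing torsion and for a totally antisymmetric torsion dual to a Killing vector. We show that a generic torsion, with all its 24 components, is allowed on any spacetime and obeys no differential constraint, because the invariance condition can be solved algebraically for the special conformal gauge field. The exceptional torsions are classified. They are subject to at most two scalar conditions, which are necessary and sufficient. For totally antisymmetric torsion the ten Killing equations are replaced by one conservation law, and the Weyl Lagrangian acquires the square of the shear of the axial vector. We derive the field equations of this case and give exact waves in which the torsion sources the Bach tensor.

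\newpage

\section{Introduction}

In \cite{KTvN} Weyl gravity was derived by gauging the conformal group, with a Lagrangian of the MacDowell--Mansouri type \cite{MM}. The torsion was set to zero in order to make this Lagrangian invariant under conformal boosts. D'Auria and Ravera \cite{DR} showed that this is not necessary: the torsion may be totally antisymmetric, provided that the dual axial vector is a Killing vector. Their condition is only sufficient. It excludes the 16-component part of the torsion, and it requires an isometry, which a generic metric does not have.

To our knowledge, \cite{DR} is still the most general result on the invariance of this Lagrangian. The recent first-order formulation of \cite{ADGR} returns to vanishing torsion, enforced by a multiplier. The motivation there is invariance under a second, contracted action of the gauge group, which differs from the standard action used in \cite{KTvN,DR} and here. Other works accommodate torsion by changing the problem. The Yang--Mills Lagrangian of the conformal connection is invariant for any torsion \cite{Wheeler} (see also \cite{AFL}), but it is a different Lagrangian and involves the Hodge operator. Keeping only Lorentz and scale invariance leads to theories with two vierbeins \cite{ZW,Lovrekovic,AS}. Weyl invariant actions for the torsion can also be built directly, without gauging the boosts \cite{Shapiro,Fabbri,PSZ}.

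In this work we keep the Lagrangian and the gauge transformations of \cite{KTvN,DR} and solve the invariance problem for arbitrary torsion. The starting point is that the invariance condition is itself gauge invariant and is linear in the special conformal gauge field $K^a$. It can therefore be read as an equation for $K^a$. This leads to the following results.
\begin{itemize}
\item We find the necessary and sufficient condition, eq.~\eqref{criterion}, for a vierbein and a torsion to be compatible with the invariance. For generic torsion \emph{there is no condition at all}. In the remaining cases there are at most two scalar conditions.
\item On an open dense set of torsion tensors we eliminate $K^a$ in closed form, eq.~\eqref{Kgeneric}. The resulting Lagrangian \eqref{Lgeneric} is exactly invariant, with the vierbein and the torsion subject to no differential constraint.
\item For totally antisymmetric torsion with axial vector $t^a$ the exact condition is $\nabla_a(t^2t^a)=0$, which has local solutions on every spacetime. The torsion drops out of the Lagrangian when $t^a$ is a Killing vector, but in general it acts back on the metric.
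\item The invariance condition cannot be avoided by adding polynomial torsion terms to the Lagrangian.
\end{itemize}

Section \ref{review} recalls the gauging of the conformal group. Section \ref{general} treats arbitrary torsion. Section \ref{axial} specializes to totally antisymmetric torsion and contains the field equations and the wave solutions. Some final remarks follow in Section \ref{concl}, and Appendix \ref{app} lists the contractions that we use.

\section{Review of the conformal gauge fields and their transformations}\label{review}

The gauge fields of $\mathrm{SO}(2,4)$ are the spin connection $\omega^{ab}$, the vierbein $V^a$, which we take to be invertible, the special conformal 1-form $K^a$ and the dilatation 1-form $\dil$. Their scale weights are $0$, $1$, $-1$ and $0$. The curvatures are\footnote{The signature is $(+,-,-,-)$, $\epsilon_{0123}=1$, and $\Omega=V^0V^1V^2V^3$. Wedge products are understood, (anti)symmetrizations have weight one, and 2-forms are expanded as $F=\frac12F_{ab}V^aV^b$. The fields are normalized as in \cite{ADGR}. Our $\omega^{ab}$ and $K^a$ are $-\omega^{ab}$ and $-2K^a$ of \cite{DR}.}
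\begin{equation}\label{curv}
\begin{split}
R^{ab}&=\cR^{ab}-2V^{[a}K^{b]}\,,\qquad \cR^{ab}=d\omega^{ab}+{\omega^a}_c\,\omega^{cb}\,,\\
T^a&=\hD V^a=dV^a+{\omega^a}_bV^b+\dil V^a\,,\\
\mathcal{T}^a&=\hD K^a=dK^a+{\omega^a}_bK^b-\dil K^a\,,\\
G&=d\dil-V^aK_a\,,
\end{split}
\end{equation}
where $\hD$ is covariant under Lorentz and scale transformations. The second line can be solved for the spin connection,
\begin{equation}\label{omega}
\omega^{ab}=\mathring\omega^{ab}+2V^{[a}\dil^{b]}+k^{ab}\,,\qquad {k^a}_bV^b=T^a\,.
\end{equation}
Here $\mathring\omega^{ab}$ is the Levi-Civita connection, whose covariant derivative we denote by $\nabla$, $k^{ab}$ is the contorsion, and $\dil=\dil_aV^a$. We take $V^a$, $\dil$, ${T^a}_{bc}$ and $K^a$ as the independent fields.

As in \cite{KTvN,DR}, the local symmetries are diffeomorphisms, Lorentz transformations, dilatations and conformal boosts. We shall need the boosts in finite form. With a parameter $\xi^a(x)$ of weight $-1$ they read
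\begin{equation}\label{boost}
\begin{split}
&V'^a=V^a\,,\qquad \dil'=\dil+\xi_aV^a\,,\qquad \omega'^{ab}=\omega^{ab}+2V^{[a}\xi^{b]}\,,\\
&K'^a=K^a-\hD\xi^a+\xi^a\xi_bV^b-\tfrac12\xi^2V^a\,,
\end{split}
\end{equation}
and they compose by adding their parameters. Setting $\Delta^{ab}=2V^{[a}\xi^{b]}$, one has
\begin{equation*}
\hD\Delta^{ab}=2T^{[a}\xi^{b]}-2V^{[a}\hD\xi^{b]}\,,\qquad
{\Delta^a}_c\Delta^{cb}=2V^{[a}\xi^{b]}\xi_cV^c-\xi^2V^aV^b\,,
\end{equation*}
and ${\Delta^a}_bV^b=-\xi_bV^bV^a$. It follows that
\begin{equation}\label{boostcurv}
T'^a=T^a\,,\qquad R'^{ab}=R^{ab}+2T^{[a}\xi^{b]}\,.
\end{equation}

\section{Conformal gauge theory with arbitrary torsion}\label{general}

The Lagrangian of \cite{KTvN,DR} is the 4-form
\begin{equation}\label{lagr}
\cL=\epsilon_{abcd}R^{ab}R^{cd}\,.
\end{equation}
It is manifestly invariant under diffeomorphisms, Lorentz transformations and dilatations, so only the boosts have to be examined. No restriction is placed on the torsion in this section.

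\subsection{Decomposition of the curvature and of the Lagrangian}

Let $X^{ab}=-X^{ba}$ be a 2-form and ${X^b}_d={X^{ab}}_{ad}$ its Ricci contraction. If $X^{ab}=2V^{[a}s^{b]}$ with $s^b={s^b}_dV^d$, this contraction is $2{s^b}_d+\delta^b_d\tr s$. Hence every $X^{ab}$ is uniquely the sum of a Ricci-free part and of $2V^{[a}s^{b]}$, with
\begin{equation}\label{schouten}
{s^b}_d=\tfrac12\big({X^b}_d-\tfrac16\delta^b_d{X^c}_c\big)\,.
\end{equation}
For the curvature of $\omega^{ab}$ we write
\begin{equation}
\cR^{ab}=\cW^{ab}+2V^{[a}S^{b]}\,,\qquad {\cW^{ab}}_{ad}=0\,,
\end{equation}
where $S^a$ is the Schouten 1-form. The tensor $\cW$ has 20 components, namely the Weyl, ``paircom'' and pseudoscalar pieces of \cite{Hehl}. We parametrize the special conformal gauge field by a $4\times4$ matrix $\kappa$,
\begin{equation}\label{kappa}
K^a=S^a+\kappa^a\,,\qquad \kappa^a={\kappa^a}_bV^b\,,\qquad R^{ab}=\cW^{ab}-2V^{[a}\kappa^{b]}\,.
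\end{equation}
We insert this in \eqref{lagr} and use \eqref{A1}. The mixed term contains only traces of $\cW$ and vanishes, so that
\begin{equation}\label{Lsplit}
\cL=\big[\cW^2+8\,q(\kappa,\kappa)\big]\Omega\,,
\end{equation}
where
\begin{equation}
\cW^2\equiv{\cW^{ab}}_{cd}{\cW^{cd}}_{ab}\,,\qquad
q(\kappa,\kappa')\equiv\tr\kappa\,\tr\kappa'-\tr(\kappa\kappa')\,.
\end{equation}
The form $q$ is non-degenerate, because $q(\kappa,\cdot)=0$ means $\kappa=(\tr\kappa)\mathbf 1$ and hence $\kappa=0$. A free variation of $K^a$ therefore gives the familiar relation $K^a=S^a$.

\subsection{Invariance under conformal boosts}

Let us define the 4-form
\begin{equation}
\Theta_d\equiv\epsilon_{abcd}R^{ab}T^c\,.
\end{equation}
The product $T^aT^c$ is symmetric in $a,c$, so $\epsilon_{abcd}T^aT^c=0$. Eq.~\eqref{boostcurv} then gives, for \emph{finite} boosts and with no further terms,
\begin{equation}\label{exact}
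\cL'=\cL+4\,\xi^d\Theta_d\,,\qquad \Theta'_d=\Theta_d\,.
\end{equation}
Since $\xi^d(x)$ is arbitrary, the action is invariant if and only if
\begin{equation}\label{Theta0}
\Theta_d=0\,.
\end{equation}
This condition was obtained from the infinitesimal variation in \cite{KTvN,DR}. Eq.~\eqref{exact} shows in addition that it is preserved by the boosts, and that the Lagrangian is exactly invariant when it holds. Thus \eqref{Theta0} defines the largest set of configurations on which \eqref{lagr} is a gauge theory of the conformal group.

Inserting \eqref{kappa} and using \eqref{A1} again, we find
\begin{equation}\label{Thetasplit}
\Theta_d=\big[\vartheta_d+2\tr(\kappa\,\Sigma_d)\big]\Omega\,,\qquad
\vartheta_d\equiv{\cW^{ab}}_{cd}\,{T^c}_{ab}\,.
\end{equation}
The four matrices $\Sigma_d$ have entries
\begin{equation}\label{Sigma}
{(\Sigma_d)^f}_b\equiv{\Sigma^f}_{bd}=-\tfrac12\delta^{fgh}_{bcd}\,{T^c}_{gh}
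={T^f}_{bd}-\delta^f_bT_d+\delta^f_dT_b\,,\qquad T_d\equiv{T^c}_{cd}\,.
\end{equation}
This is the modified torsion tensor of Einstein--Cartan theory \cite{HHKN}. Since $\tr\Sigma_d=-2T_d$, the map from $T$ to $\Sigma$ is invertible.

\subsection{Classification of the allowed torsions}\label{classif}

We call a pair $(V^a,T^a)$ \emph{allowed} at a point if some value of $K^a$ satisfies \eqref{Theta0} there. By \eqref{Thetasplit}, this is a system of four linear equations for the sixteen entries of $\kappa$. A combination of the equations with coefficients $n^d$ is independent of $\kappa$ exactly when $n^d\Sigma_d=0$. We therefore introduce
\begin{equation}
\cN\equiv\big\{\,n^d\ :\ {\Sigma^a}_{bd}\,n^d=0\,\big\}\,.
\end{equation}
The image of the map $\kappa\mapsto\tr(\kappa\Sigma_d)$ is the annihilator of $\cN$. Hence \emph{$(V^a,T^a)$ is allowed if and only if}
\begin{equation}\label{criterion}
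n^d\,{\cW^{ab}}_{cd}\,{T^c}_{ab}=0\qquad\text{for all }n\in\cN\,.
\end{equation}
The left-hand side, multiplied by $\Omega$, equals $n^d\Theta_d$ and is boost invariant. It does not depend on $\dil$, because any $\dil$ can be boosted to zero. If \eqref{criterion} holds on an open set where $\dim\cN$ is constant, the linear system has constant rank. Its solution of least norm, with respect to any auxiliary positive definite product, is then a smooth field $K^a$.

The space $\cN$ is the common kernel of the four 2-forms $\Sigma^a=\frac12{\Sigma^a}_{bd}V^bV^d$, which thus descend to $\mathbb R^4/\cN$. There are no 2-forms in dimension less than two, and there is only one, up to scale, in dimension two. The complete list of cases is the following.
\begin{center}
\begin{tabular}{c|l|c}
$\dim\cN$ & Torsion & Conditions on $(V^a,T^a)$\\ \hline
0 & generic & none\\
1 & ${\Sigma^a}_{bd}n^d=0$ for exactly one direction $n$ & one\\
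2 & $\Sigma^a=v^a\alpha\beta\neq0$, with $\alpha,\beta$ 1-forms & two\\
4 & $T^a=0$ & none
\end{tabular}
\end{center}

Let us make the word ``generic'' precise. For a given direction $n$, the tensors with ${\Sigma^a}_{bd}n^d=0$ form a space of dimension $4\times3=12$. Directions depend on three parameters, so the torsions with $\cN\neq0$ form a closed semialgebraic set of dimension at most 15 in a space of dimension 24. If one removes the torsion trace, as in \cite{DR}, there are three further linear conditions for each $n$, and the dimension is at most 12 in a space of dimension 20. In both cases the codimension exceeds four. By the transversality theorem \cite{Hirsch}, the torsion fields which avoid this set at every point of spacetime are open and dense in the Whitney topology.

We conclude that \emph{on every spacetime, and for every torsion field in an open dense set, there is a globally defined smooth $K^a$ for which the Lagrangian \eqref{lagr} is invariant under all conformal boosts}.

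\subsection{Elimination of the special conformal gauge field}\label{elim}

Eq.~\eqref{Theta0} fixes at most four components of $K^a$. The others are determined by their field equation, that is, by making $\cL$ stationary under the variations of $K^a$ that preserve \eqref{Theta0}. We shall see that this gives a unique $K^a$ for generic torsion, and that this composite field transforms exactly as in \eqref{boost}.

We define the matrices
\begin{equation}
M_d\equiv\tfrac13(\tr\Sigma_d)\mathbf 1-\Sigma_d\,,\qquad
{(M_d)^a}_b=-{T^a}_{bd}+\tfrac13\delta^a_bT_d-\delta^a_dT_b\,,
\end{equation}
which satisfy $\tr(\kappa\Sigma_d)=q(\kappa,M_d)$ for all $\kappa$. We also define the symmetric tensor
\begin{equation}\label{H}
H_{cd}\equiv-q(M_c,M_d)=\tr(\Sigma_c\Sigma_d)-\tfrac13\tr\Sigma_c\,\tr\Sigma_d\,.
\end{equation}
For traceless torsion, $M_d=-\Sigma_d$ and $H_{cd}={T^a}_{bc}{T^b}_{ad}$.

By \eqref{Lsplit}, stationarity means that $q(\kappa,\delta\kappa)=0$ whenever $q(M_d,\delta\kappa)=0$ for all $d$. As $q$ is non-degenerate, $\kappa$ must be a linear combination of the $M_d$. Together with \eqref{Theta0} this gives
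\begin{equation}\label{Keq}
\kappa=\tfrac12\lambda^cM_c\,,\qquad H_{dc}\lambda^c=\vartheta_d\,,\qquad
\cL=\big[\cW^2-2\lambda^d\vartheta_d\big]\Omega\,.
\end{equation}
A solution exists if and only if $\vartheta$ lies in the image of $H$. Since $H$ is symmetric, the value of $\cL$ is the same for all solutions.

Next we compute the transformation laws. The Ricci contraction of $2T^{[a}\xi^{b]}$ is $T_d\xi^b+{T^b}_{dc}\xi^c$, and the corresponding matrix \eqref{schouten} is $-\frac12\xi^cM_c$. Eqs.~\eqref{boostcurv} and \eqref{kappa} then give the first of the relations
\begin{equation}\label{kappaboost}
\kappa'=\kappa+\tfrac12\xi^cM_c\,,\qquad \vartheta'_d=\vartheta_d+H_{dc}\xi^c\,,
\end{equation}
and the second follows from $\Theta'_d=\Theta_d$. The system \eqref{Keq} is therefore covariant, with $\lambda'^c=\lambda^c+\xi^c$.

Wherever $\det H\neq0$ we obtain
\begin{align}
{K^a}_b&={S^a}_b+\tfrac12{(M_c)^a}_b\,(H^{-1})^{cd}\vartheta_d\,,\label{Kgeneric}\\
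\cL&=\big[\cW^2-2\,\vartheta_c(H^{-1})^{cd}\vartheta_d\big]\Omega\,.\label{Lgeneric}
\end{align}
Both are local functions of $V^a$, $\dil$ and ${T^a}_{bc}$. By \eqref{kappaboost}, \emph{the field \eqref{Kgeneric} transforms according to the gauge law \eqref{boost}}. By \eqref{exact}, \emph{the Lagrangian \eqref{Lgeneric} is exactly invariant, with no differential constraint on the vierbein or on the torsion}.

It remains to check that the polynomial $\det H$ does not vanish identically. Consider the traceless torsion
\begin{equation}\label{example}
T^0=0\,,\quad T^1=V^2V^3+V^2V^0\,,\quad T^2=V^3V^1+V^1V^0\,,\quad T^3=V^1V^2\,.
\end{equation}
If $\mathsf e_{ab}$ is the matrix whose only non-zero entry is a 1 in row $a$ and column $b$, then
\begin{gather*}
\Sigma_0=\mathsf e_{12}+\mathsf e_{21}\,,\qquad
\Sigma_1=\mathsf e_{23}-\mathsf e_{32}-\mathsf e_{20}\,,\\
\Sigma_2=\mathsf e_{31}-\mathsf e_{13}-\mathsf e_{10}\,,\qquad
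\Sigma_3=\mathsf e_{12}-\mathsf e_{21}\,,
\end{gather*}
so that $H_{cd}=2\eta_{cd}$. Hence $\det H\neq0$ on an open dense set of torsion tensors, with or without trace. Note that this set is smaller than the one with $\cN=0$. A torsion field may cross the hypersurface $\det H=0$, where \eqref{Kgeneric} can be singular although \eqref{Theta0} has smooth solutions.

The boosts can be fixed in two natural ways. In the gauge $\dil=0$, eq.~\eqref{Lgeneric} is a Weyl invariant Lagrangian for the metric and the torsion. In the gauge $\lambda^c=0$ one has $K^a=S^a$, as in \cite{DR}, and the invariance condition determines $\dil$ algebraically,
\begin{equation}
\dil^c=-(H^{-1})^{cd}\,\vartheta_d\big|_{\dil=0}\,.
\end{equation}
A differential constraint on a generic torsion appears only if one demands $K^a=S^a$ and $\dil=0$ at the same time.

\subsection{Variational principle}\label{varpr}

The restriction \eqref{Theta0} can be implemented by treating $\lambda^d$ as an independent field,
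\begin{equation}\label{Ltilde}
\tilde\cL=\epsilon_{abcd}R^{ab}\big(R^{cd}-4\,T^c\lambda^d\big)=\cL-4\lambda^d\Theta_d\,.
\end{equation}
This Lagrangian is polynomial and contains no Hodge operator. By \eqref{exact} it equals $\cL$ evaluated on the fields boosted by $-\lambda$, so it is invariant under \eqref{boost} with $\lambda'=\lambda+\xi$. The multiplier is thus also a Stueckelberg field. Its equation and that of $K^a$ reproduce \eqref{Keq}, so it is auxiliary when $\det H\neq0$.

The torsion may be varied freely, or within any Lorentz invariant subspace, such as the totally antisymmetric one. Every solution can be boosted to $\lambda=0$. In this gauge the field equations are \eqref{Theta0} together with those obtained by varying $\cL$ with respect to $V^a$, $\dil$, $K^a$ and the chosen torsion components. The latter already imply \eqref{Theta0}, because a boost is one such variation. The invariant theory therefore loses no solution of the unconstrained one.

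Solutions with $\det H\neq0$ exist. For $\omega^{ab}=K^a=\dil=0$ and any vierbein one has $R^{ab}=0$, which makes the quadratic Lagrangian stationary, and $T^a=dV^a$ can take the value \eqref{example} at a point. This also shows that the theory with all 24 components free has a branch on which the metric is undetermined. For the dynamics we therefore turn to the subspace considered in \cite{DR}.

\section{The case of totally antisymmetric torsion}\label{axial}

We now set
\begin{equation}
T_{abc}=\epsilon_{abcd}\,t^d\,,\qquad k^{ab}=-\tfrac12{\epsilon^{ab}}_{cd}V^ct^d\,,
\end{equation}
and work in a region where $t^a\neq0$. The vector $t^a$ has weight $-1$ and is a constant multiple of the vector $\tilde t^a$ of \cite{DR}.

\subsection{Invariance condition and Lagrangian}

Let $\tilde\omega^{ab}=\mathring\omega^{ab}+2V^{[a}\dil^{b]}$, and let $\tD$ be the associated Lorentz and scale covariant derivative. Then $\tD V^a=0$ and
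\begin{equation}\label{E}
E_{ab}\equiv\tD_{(a}t_{b)}=\nabla_{(a}t_{b)}-2\dil_{(a}t_{b)}+\eta_{ab}\,\dil_ct^c\,,\qquad E\equiv{E^a}_a\,.
\end{equation}
From \eqref{omega},
\begin{equation}
\cR^{ab}=\cR^{ab}(\tilde\omega)+\tfrac12{\epsilon^{ab}}_{cd}V^c\,\tD t^d+{k^a}_ck^{cb}\,.
\end{equation}
By \eqref{boostcurv} at zero torsion, the Ricci-free part of the first term is the Weyl 2-form $W^{ab}$ of the metric. By \eqref{A3} and \eqref{A4}, the last term and the contribution of $\tD_{[a}t_{b]}$ have the form $V^{[a}s^{b]}$. The contribution of $E_{ab}$ is Ricci-free. Hence
\begin{equation}
\cW^{ab}=W^{ab}+\tfrac12{\epsilon^{ab}}_{cd}V^c{E^d}_eV^e\,,
\end{equation}
and the contractions \eqref{A5} give
\begin{align}
\cW^2&=W_{abcd}W^{abcd}+2\big(E_{ab}E^{ab}-E^2\big)\,,\label{W2axial}\\
\vartheta_d&=-2E_{de}t^e-E\,t_d\,,\qquad H_{cd}=2\big(t^2\eta_{cd}-t_ct_d\big)\,.\label{thetaaxial}
\end{align}

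Here ${\Sigma^a}_{bd}={T^a}_{bd}$, and $\epsilon_{abde}n^dt^e=0$ holds only for $n$ parallel to $t$. Thus $\cN$ is spanned by $t$, and \eqref{criterion} is the single equation $t^d\vartheta_d=0$. From \eqref{E},
\begin{equation*}
t^d\vartheta_d=-2t^dt^e\nabla_dt_e-t^2\nabla_dt^d=-\nabla_d(t^2t^d)\,.
\end{equation*}
Therefore \emph{a totally antisymmetric torsion is allowed if and only if}
\begin{equation}\label{conservation}
\nabla_a\big(t^2\,t^a\big)=0\,.
\end{equation}
Every null vector field satisfies this equation. The general non-null solution is
\begin{equation}
t^a=(J_bJ^b)^{-1/3}J^a\,,
\end{equation}
where $J^a$ is any non-null conserved current, locally the dual of the curl of a 2-form. There are thus local solutions on every spacetime, and they depend on three free functions of four variables.

The configurations of \cite{DR} are those with $\dil=0$, $\kappa=0$ and $E_{ab}=0$. They obey \eqref{conservation}, and \eqref{W2axial} shows that their Lagrangian is that of the metric alone. Note also that, by \eqref{E}, no non-trivial boost preserves $E_{ab}=0$, whereas \eqref{conservation} is invariant.

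Let us now eliminate $K^a$. For null $t^a$ the image of $H$ is spanned by $t$, and \eqref{Keq} is solvable exactly when $t^b\nabla_bt^a$ is proportional to $t^a$. For $t^2\neq0$ the image of $H$ is the orthogonal complement of $t$. In this case \eqref{Keq} requires nothing beyond \eqref{conservation}, and it gives
\begin{equation}
K_{ab}=S_{ab}+\frac1{2t^2}\,\epsilon_{abcd}\,E^{ce}t_e\,t^d\,.
\end{equation}
To evaluate the Lagrangian for $t^2\neq0$ we introduce the shear
\begin{equation}
\sigma_{ab}=\big(p_a^cp_b^d-\tfrac13p_{ab}p^{cd}\big)\nabla_{(c}t_{d)}\,,\qquad p_{ab}=\eta_{ab}-\frac{t_at_b}{t^2}\,.
\end{equation}
It is the transverse traceless part of $E_{ab}$ for any $\dil$, so it is boost invariant and scale covariant. In the gauge $\lambda=0$ we have $\kappa=0$ and $\vartheta_d=0$, that is $E_{ab}t^b=-\frac12Et_a$. Consequently
\begin{equation*}
E_{ab}=\frac E2\Big(p_{ab}-\frac{t_at_b}{t^2}\Big)+\sigma_{ab}\,,\qquad E_{ab}E^{ab}=E^2+\sigma_{ab}\sigma^{ab}\,,
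\end{equation*}
and we arrive at
\begin{equation}\label{Lshear}
\cL=\big(W_{abcd}W^{abcd}+2\,\sigma_{ab}\sigma^{ab}\big)\Omega\,,
\end{equation}
with $t^a$ subject to \eqref{conservation}. Both sides are boost invariant, so this holds in every gauge.

\subsection{Equations of motion and exact waves}

Following Section \ref{varpr}, we choose $\lambda=0$ and eliminate $K^a=S^a$. The field equations are then obtained by varying \eqref{W2axial} freely with respect to $\dil_\mu$, $t_\mu$ and $g_{\mu\nu}$. We put $\Pi^{\mu\nu}=E^{\mu\nu}-g^{\mu\nu}E$ and $\Pi={\Pi^\mu}_\mu$. At fixed metric the variation of \eqref{W2axial} is $4\Pi^{\mu\nu}\delta E_{\mu\nu}$, which yields
\begin{align}
&2E^{\mu\nu}t_\nu+E\,t^\mu=0\,,\label{eomD}\\
&\nabla_\mu\Pi^{\mu\nu}+2\dil_\mu\Pi^{\mu\nu}-\Pi\,\dil^\nu=0\,.\label{eomt}
\end{align}
The first equation is the invariance condition, as expected.

Under $\delta g_{\mu\nu}=h_{\mu\nu}$ one has
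\begin{equation*}
\delta E_{\mu\nu}=-t^\rho\big(\nabla_{(\mu}h_{\nu)\rho}-\tfrac12\nabla_\rho h_{\mu\nu}\big)+h_{\mu\nu}\dil_\rho t^\rho-g_{\mu\nu}h^{\rho\sigma}\dil_\rho t_\sigma\,.
\end{equation*}
The Weyl action varies as $\delta\int W_{abcd}W^{abcd}\,\Omega=-4\int B^{\mu\nu}h_{\mu\nu}\,\Omega$, where
\begin{equation*}
B_{\mu\nu}=\Box P_{\mu\nu}-\nabla^\rho\nabla_\mu P_{\nu\rho}+P^{\rho\sigma}W_{\mu\rho\nu\sigma}
\end{equation*}
is the Bach tensor \cite{Bach} and $P_{\mu\nu}$ is the Schouten tensor of the metric. Including the variation of the volume element and of the index contractions, and integrating by parts, we find
\begin{equation}\label{eomg}
\begin{split}
4B^{\mu\nu}={}&4\nabla_\rho\big(\Pi^{\rho(\mu}t^{\nu)}\big)-2\nabla_\rho\big(t^\rho\Pi^{\mu\nu}\big)
+g^{\mu\nu}\Pi^{\rho\sigma}E_{\rho\sigma}-4\Pi^{\rho(\mu}{E^{\nu)}}_\rho\\
&+4\dil_\rho t^\rho\,\Pi^{\mu\nu}-4\Pi\,\dil^{(\mu}t^{\nu)}\,.
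\end{split}
\end{equation}
As a check, the trace of the right-hand side is $2\nabla_\rho(2\Pi^{\rho\mu}t_\mu-\Pi t^\rho)$, which vanishes by \eqref{eomD}.

For $E_{\mu\nu}=0$ the system reduces to $B_{\mu\nu}=0$, so a Killing torsion does not affect the metric. To exhibit solutions in which the torsion does act, consider
\begin{equation}
ds^2=2\,du\,dv+f(u,x,y)\,du^2-dx^2-dy^2\,,\qquad t_\mu dx^\mu=m\,dx\,,\qquad\dil=0\,,
\end{equation}
with a constant $m\neq0$. The 1-form $\ell=du$ is null, covariantly constant and orthogonal to $t$. Since $\Gamma^x_{uu}=\frac12\partial_xf$ is the only non-zero $\Gamma^x_{\mu\nu}$, we have
\begin{equation}
\nabla_\mu t_\nu=E_{\mu\nu}=\Pi_{\mu\nu}=\sigma_{\mu\nu}=-\tfrac m2\,\partial_xf\;\ell_\mu\ell_\nu\,.
\end{equation}
This tensor is traceless, orthogonal to $t$ and divergence-free, so \eqref{eomD} and \eqref{eomt} hold. On the right-hand side of \eqref{eomg} only the second term survives. With $t^\mu\partial_\mu=-m\partial_x$, it equals $-m^2\partial_x^2f\,\ell^\mu\ell^\nu$.

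On the left-hand side, $P_{\mu\nu}=\frac14\triangle f\,\ell_\mu\ell_\nu$ with $\triangle=\partial_x^2+\partial_y^2$, and $B_{\mu\nu}=\Box P_{\mu\nu}=-\frac14\triangle^2f\,\ell_\mu\ell_\nu$. The full nonlinear system therefore reduces to
\begin{equation}
(\triangle-m\partial_x)(\triangle+m\partial_x)f=0\,.
\end{equation}
For example, $f=F(u)\,e^{mx}$ is a solution for any function $F$. Where $F\neq0$, both $B_{\mu\nu}$ and $\sigma_{\mu\nu}$ are non-zero, and these properties are gauge invariant. Such a wave is not a solution of Weyl gravity, and it is not gauge equivalent to any configuration of \cite{DR}.

\subsection{Absence of polynomial counterterms}

One may ask whether \eqref{Theta0} could be avoided by correcting the Lagrangian. Let $\cL_1$ be a Lorentz and scale invariant 4-form, polynomial in the components of the curvatures \eqref{curv} and in their covariant derivatives, which vanishes for $T^a=0$. We show that \emph{$\int(\cL+\cL_1)$ cannot be boost invariant for unrestricted $K^a$, even if the torsion is totally antisymmetric}.

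Suppose that it is, and set $\dil=0$. A dilatation $\delta V^a=\phi V^a$ followed by the boost $\xi_a=\partial_a\phi$ preserves this gauge. By \eqref{kappaboost}, the action must then be invariant under
\begin{equation}\label{residual}
\delta g_{\mu\nu}=2\phi\,g_{\mu\nu}\,,\qquad\delta t_\mu=0\,,\qquad
\delta\kappa_{\mu\nu}=-\tfrac12{T_{\mu\nu}}^\rho\,\partial_\rho\phi\,.
\end{equation}
The Lagrangian is a polynomial of dimension four, in which $t$ and $\nabla$ have dimension one, while $\kappa$ and the Riemann tensor have dimension two.

We take $\kappa_{\mu\nu}$ antisymmetric, a property preserved by \eqref{residual}, and collect the part of the variation that is bilinear in $\kappa$ and $t$. Only two kinds of terms can contribute to it. The first are the terms bilinear in $\kappa$ and $t$, through the rescaling of the metric. They contain one derivative, so up to total derivatives they are $\kappa^{\mu\nu}\nabla_\mu t_\nu$ and $\epsilon^{\mu\nu\rho\sigma}\kappa_{\mu\nu}\nabla_\rho t_\sigma$. Their integrals are unchanged by the rescaling.

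The second are the terms quadratic in $\kappa$ and free of $t$, through $\delta\kappa$. They come from $\cL$ alone, and by \eqref{Lsplit} they equal $8\kappa_{\mu\nu}\kappa^{\mu\nu}$. Their variation is $-8\int\kappa^{\mu\nu}{T_{\mu\nu}}^\rho\partial_\rho\phi\;\Omega$, which does not vanish for arbitrary $\kappa$, $t$ and $\phi$. This contradicts the assumed invariance.

The Yang--Mills Lagrangian of \cite{Wheeler} escapes this argument because, for $K^a\neq S^a$, it differs from \eqref{lagr} already at zero torsion.

\section{Conclusions}\label{concl}

We have determined all the torsions for which the Lagrangian of \cite{KTvN} is invariant under conformal boosts. The answer is eq.~\eqref{criterion}, which is empty for generic torsion. The invariance then only restricts the auxiliary field $K^a$, and on an open dense set of torsion tensors this field is given by \eqref{Kgeneric}. Totally antisymmetric torsion belongs to an exceptional class. There the Killing equation of \cite{DR} is replaced by the necessary and sufficient condition \eqref{conservation}, and the torsion enters the dynamics through the shear term in \eqref{Lshear}.

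Our analysis is classical and bosonic. We have not studied the spectrum or the stability of the theory \eqref{Lshear}, nor the supersymmetric extension proposed in \cite{DR}. For the latter, the present results suggest trying to solve the invariance conditions for the special conformal gauge field and its fermionic partner before constraining the supertorsion.

\appendix

\section{Useful formulas on the Levi-Civita symbol}\label{app}

We write $\delta^{a_1\ldots a_p}_{b_1\ldots b_p}=\det(\delta^{a_i}_{b_j})$.

\begin{itemize}
\item \textit{Basic identities}:
\begin{gather}
\epsilon_{abcd}V^eV^fV^gV^h=\delta^{efgh}_{abcd}\,\Omega\,,\qquad
\delta^{afgh}_{abcd}=\delta^{fgh}_{bcd}\,,\qquad
\delta^{afch}_{abcd}=2\delta^{fh}_{bd}\,,\label{A1}\\
\epsilon^{aefg}\epsilon_{abcd}=-\delta^{efg}_{bcd}\,,\qquad
\epsilon^{abef}\epsilon_{abcd}=-2\delta^{ef}_{cd}\,,\qquad
\epsilon^{abce}\epsilon_{abcd}=-6\delta^e_d\,.\label{A2}
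\end{gather}

\item \textit{Terms of pure Ricci type}. For $k^{ab}=-\frac12{\epsilon^{ab}}_{cd}V^ct^d$, the first identity in \eqref{A2} gives
\begin{equation}\label{A3}
{k^a}_ck^{cb}=\tfrac14t^2V^aV^b-\tfrac12V^{[a}t^{b]}t_cV^c\,.
\end{equation}
Any antisymmetric tensor can be written as $A_{de}=\frac12\epsilon_{defg}C^{fg}$ with $C^{fg}$ antisymmetric, and the same identity gives
\begin{equation}\label{A4}
{\epsilon^{ab}}_{cd}V^c{A^d}_eV^e=-2V^{[a}C^{b]c}V_c\,.
\end{equation}

\item \textit{Contractions for totally antisymmetric torsion}. For symmetric $E_{ab}$, the 2-form $Y^{ab}=\frac12{\epsilon^{ab}}_{cd}V^c{E^d}_eV^e$ has components
\begin{equation*}
{Y^{ab}}_{ce}=\tfrac12\big({\epsilon^{ab}}_{cd}{E^d}_e-{\epsilon^{ab}}_{ed}{E^d}_c\big)\,.
\end{equation*}
With $T_{abc}=\epsilon_{abcd}t^d$, the identities \eqref{A2} yield
\begin{equation}\label{A5}
\begin{split}
{Y^{ab}}_{ae}&=-\tfrac12{\epsilon^{ab}}_{ed}{E^d}_a=0\,,\\
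{Y^{ab}}_{ce}{Y^{ce}}_{ab}&={\epsilon^{ab}}_{cd}\,{\epsilon^{ce}}_{af}\,{E^d}_e{E^f}_b=2\big(E_{ab}E^{ab}-E^2\big)\,,\\
{Y^{ab}}_{cd}{T^c}_{ab}&=-3E_{de}t^e+\big(E_{de}t^e-Et_d\big)=-2E_{de}t^e-Et_d\,,\\
{T^a}_{bc}{T^b}_{ad}&=2\big(t^2\eta_{cd}-t_ct_d\big)\,.
\end{split}
\end{equation}
The contractions ${W^{ce}}_{ab}{Y^{ab}}_{ce}$ and ${W^{ab}}_{cd}{T^c}_{ab}$ vanish by the cyclic identity of the Weyl tensor.
\end{itemize}

\end{document}
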